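\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\SS{{\mathbb S}}
\def\A{{\cal A}}
\def\E{{\cal E}}
\def\W{{\cal W}}
\def\e{\varepsilon}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\newcommand{\st}[2]{\par\medskip\noindent{\sc #1.} -- {\it #2}\par\medskip}
\newcommand{\df}[2]{\par\medskip\noindent{\sc #1.} -- #2\par\medskip}
\newcommand{\step}[1]{\par\bigskip\noindent{\it #1.}\ }

\begin{document}

\noindent{\Large\bf Removable singularities of $\sigma$-finite two-codimensional measure for integrable CR functions}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.} Let $M$ be a generic manifold of dimension $d$ and of any codimension. Let $E\subset M$ be a closed set of $\sigma$-finite $(d-2)$-dimensional measure, with $M$ and $M\setminus E$ globally minimal. We prove that $E$ is removable, for integrable CR functions and for wedge extension, if its rectifiable part has generic tangent planes almost everywhere. This holds in particular if $E$ is purely unrectifiable.

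\bigskip
\noindent{\bf Version fran\c caise abr\'eg\'ee.} Soit $E$ un ferm\'e de mesure $H^{d-2}$ $\sigma$-finie dans une vari\'et\'e g\'en\'erique $M$ de classe ${\cal C}^{2,\alpha}$, avec $M$ et $M\setminus E$ globalement minimales. Si presque tous les plans tangents \`a la partie rectifiable de $E$ sont g\'en\'eriques, $E$ est $\W$- et $L^1$-\'eliminable (Th\'eor\`eme 1). On ne peut omettre ni la minimalit\'e ni la $\sigma$-finitude (Th\'eor\`eme 2).

\bigskip
\noindent{\large\bf 1. Statements}

\medskip
Let $M\subset\C^{m+n}$ be a generic manifold of class ${\cal C}^{2,\alpha}$, $0<\alpha<1$, with CR dimension $m\geq1$, codimension $n\geq1$ and dimension $d=2m+n$. A closed set $E\subset M$ is {\it $L^1$-removable} if
\begin{equation}
L^1_{loc}(M)\cap L^1_{loc,CR}(M\setminus E)=L^1_{loc,CR}(M).
\end{equation}
A {\it wedge attached} to $M\setminus E$ is a domain that contains a local wedge at each point of $M\setminus E$, in a continuously varying normal direction. The set $E$ is {\it $\W$-removable} if the holomorphic functions on any such domain extend to a wedge attached to $M$. A manifold with only one CR orbit is {\it globally minimal}. We write $H^\kappa$ for Hausdorff measure.

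Assume that $M$ and $M\setminus E$ are globally minimal. Merker and Porten \cite{MP}, \cite{MP1} obtained (1) when $H^{d-3}_{loc}(E)<\infty$, when $M$ is real analytic and $H^{d-2}(E)=0$, and when $E$ is a connected, somewhere generic ${\cal C}^2$ submanifold of codimension two. The hypersurface case goes back to Chirka--Stout \cite{CS} and J\"oricke \cite{J}. Real analyticity was later removed: in \cite{MP2} for $L^1$, and for $\W$-removability in \cite{DS} under a condition on the Levi form, then in \cite{MP3} in general. To our knowledge, $H^{d-2}(E)=0$ is still the best published metric condition in this generality; see the survey \cite{MP4}. In open subsets of $\C^m$, singular sets of finite two-codimensional measure are covered by the theory of pseudoconcave sets \cite{N}, \cite{Hi}.

No weaker condition on the value of $H^{d-2}(E)$ alone can suffice. If $g$ is holomorphic and $dg|_{T^cM}\neq0$, then $1/g$ is locally integrable on $M$ and is not CR along $M\cap\{g=0\}$. The tangent planes of this set are not generic. We show that a singular set of $\sigma$-finite measure always has such tangent planes.

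\df{Definition 1}{The set $E$ is {\it almost everywhere generic} if, for every ${\cal C}^1$ submanifold $N\subset M$ of dimension $d-2$, one has $T_pN+iT_pN=\C^{m+n}$ at $H^{d-2}$-almost every $p\in E\cap N$.}

\st{Theorem 1}{Let $E\subset M$ be closed, of $\sigma$-finite $H^{d-2}$ measure and almost everywhere generic. If $M$ and $M\setminus E$ are globally minimal, then $E$ is $\W$- and $L^1$-removable.}

The condition of Definition 1 is void when $H^{d-2}(E)=0$. So Theorem 1 contains Theorems 2, 3 and 4(i) of \cite{MP}, and the main theorem of \cite{MP3}. More generally, the condition is void when $E$ is {\it purely unrectifiable}, that is, when $H^{d-2}(E\cap N)=0$ for all $N$. The two corollaries keep the minimality hypotheses.

\st{Corollary 1}{For all $m,n\geq1$, closed purely unrectifiable sets of $\sigma$-finite $H^{d-2}$ measure are $\W$- and $L^1$-removable. For $m\geq2$, so are closed sets covered by countably many Lipschitz submanifolds of codimension two whose tangent planes are almost all generic.}

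\st{Corollary 2}{Let $E$ be any closed set of $\sigma$-finite $H^{d-2}$ measure, and let $f\in L^1_{loc}(M)$ be CR off $E$. Every neighborhood of a point of ${\rm supp}\,\overline\partial_bf$ contains a ${\cal C}^1$ submanifold $N$ of dimension $d-2$ which is non-generic on a subset of $E\cap N$ of positive measure.}

Neither minimality nor $\sigma$-finiteness can be omitted.

\st{Theorem 2}{{\rm (i)} The hypersurface $\C\times\R\subset\C^2$ contains a compact purely unrectifiable set of finite length which is not $L^1$-removable.
{\rm (ii)} There are a smooth hypersurface $M\subset\C^2$ and a closed purely unrectifiable set $E\subset M$, with $M$ and $M\setminus E$ globally minimal, such that $E$ is not $L^1$-removable.}

{\it Remark.} Theorem 1 is not a characterization. By \cite[Theorem 4(ii)]{MP}, a proper closed part of a non-generic submanifold can be removable. One may expect that a nonremovable set of finite measure always carries a maximally complex cycle. We do not prove this.

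\bigskip
\noindent{\large\bf 2. Proofs}

\medskip
As in \cite{MP1} and \cite{MP3}, we apply the continuity principle to Bishop discs with Tumanov's normal deformations \cite{Tu}. When $H^{d-2}(E)>0$, an isotopy of discs may be forced to cross $E$. The main new step is to get past a generic tangent plane by gluing a small disc to the boundary and letting it split off. This is the boundary bubbling familiar from Gromov's compactness theorem.

We use standard geometric measure theory \cite{F} and two published reductions. Everything else is local, and applies equally to locally embeddable $M$.

\smallskip
{\bf (A)} (\cite[Proposition 1.16]{MP1}, \cite[Proposition 3]{MP}.) Let $M\setminus E$ be globally minimal, let $f\in L^1_{loc}(M)$ be CR off $E$, and let $U\Subset M$ be open. There are deformations $M'\supset E$ of $M$, arbitrarily small in ${\cal C}^{2,\alpha'}$, $0<\alpha'<\alpha$, and functions $f'\in L^1_{loc}(M')$, arbitrarily close to $f$ in $L^1$, which are holomorphic near the deformation of $U\setminus E$.

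\smallskip
{\bf (B)} (\cite[\S\S2--3]{MP3}; the size of $E$ plays no role in this reduction.) Let $M$ and $M\setminus E$ be globally minimal. To prove $\W$-removability, it suffices to treat the following situation. The set $E'\subset E$ is closed, $\W_0$ is attached to $M\setminus E'$, and near $p\in E'$ the set $E'\setminus\{p\}$ lies on one side of a generic hypersurface of $M$ through $p$. One has to continue the holomorphic functions on $\W_0$, along discs attached to small deformations of $M$ into $\W_0$, to a wedge with edge $M$ at $p$.

\step{Step 1: the space of discs}
Choose coordinates $(z,w=s+iy)\in\C^m\times\C^n$ and put $x=(z,s)$. Near $0$, $M$ is a graph $y=\varphi(x)$ over a small ball $U\subset\R^d$, with $\varphi(0)=0$ and $d\varphi(0)=0$. We identify $U$ with this piece of $M$ and write $E$ for $E\cap U$. For $u\in\C^m$, let $\ell_p(u)\in\R^d$ be the vector of $T^c_pM$ with $z$-component $u$.

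In Steps 1--4, $E$ has $\sigma$-finite measure and is almost everywhere generic; in particular $H^{d-1}(E)=0$. Minimality is not used. We are given:
\begin{itemize}
\item a convex open subset $\Gamma$ of the unit ball of some $\R^q$, with $0\in\overline\Gamma$;
\item a smooth $n\times q$ matrix $\Psi(x)$, of rank $n$ on $U\setminus E$, with $\Psi=d\Psi=0$ on $E$, such that $\Phi(x,h)=\varphi(x)+\Psi(x)h$ satisfies $\|\Phi_s\|\leq1/2$ for $|h|\leq1$;
\item a domain $\omega$ containing $(z,s+i\Phi(x,h))$ for all $x\in U\setminus E$ and $h\in\Gamma$.
\end{itemize}
Let $X\supset\omega$ be the envelope of holomorphy of $\omega$, a Riemann domain over $\C^{m+n}$.

Discs are defined on the upper half-plane $\Pi$, whose boundary is the circle $\SS=\R\cup\{\infty\}$. Let $T$ be harmonic conjugation, normalized to vanish at $\infty$, and fix $0<\beta<\alpha$. Let $\A$ be the Banach space of parameters $a=(z,h,s_\infty)$, where $z\in{\cal C}^2(\SS,\C^m)$ extends holomorphically to $\Pi$, $h\in{\cal C}^2(\SS,\R^q)$ and $s_\infty\in\R^n$. Let ${\cal P}$ be the set of $a$ with $|h|<1$ for which Bishop's equation
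\begin{equation}
s=s_\infty-T\,\Phi(z,s,h)
\end{equation}
has a ${\cal C}^{1,\beta}$ solution such that the curve $\gamma_a=(z,s)$ lies in $U$. The disc with boundary $(z,s+i\Phi(\gamma_a,h))$ is denoted by $A_a$.

We recall the linear theory. Put $P=\Phi_s(\gamma_a,h)$. A ${\cal C}^1$ solution of $v={\rm const}-T(Pv)$ that vanishes at one point is zero. Indeed, once this point is sent to $\infty$, $v$ lies in $L^2(\R)$, where $T$ is an isometry, while $\|P\|\leq1/2$. The same argument gives uniqueness in (2). The singular integral operators $I+tTP$, $0\leq t\leq1$, have invertible symbols $I\pm itP$. Hence $I+TP$ is Fredholm of index zero on ${\cal C}^{1,\beta}$, and so invertible. By the implicit function theorem, ${\cal P}$ is an open neighborhood of $0$, and $a\mapsto\gamma_a\in{\cal C}^{1,\beta}$ is of class ${\cal C}^1$.

The matrix solution of $S=I-T(PS)$ is invertible at each point, by the above. The matrix $G=(I+iP)S$ extends holomorphically, and $\det G$ has winding number zero, so $G$ is invertible on $\overline\Pi$. Since $(I-iP)G$ is real, the solutions of $v={\rm const}-T(Pv+g)$ are exactly
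\begin{equation}
v=\Re(G\kappa),\qquad \kappa=c-T(Rg)+iRg,\qquad R=S^{-1}(I+P^2)^{-1},\quad c\in\R^n .
\end{equation}
The coefficients of the linearized equation are ${\cal C}^1$ functions of $a$ with values in ${\cal C}^\beta$. Therefore $a\mapsto\gamma_a\in{\cal C}^\beta$ is of class ${\cal C}^2$.

\st{Lemma 1}{The map $a\mapsto\gamma_a(\theta)$ is a submersion, even if one only adds constants to $z$ and $s_\infty$. Where $\gamma_a(\infty)\notin E$, the maps sending $a$ to
$$(\gamma_a(\theta),\gamma_a(\theta')),\qquad(\gamma_a(\theta),\dot\gamma_a(\theta)),\qquad(\gamma_a(\theta),A_a(\zeta))$$
are submersions, for all $\theta\neq\theta'$ in $\SS$ and $\zeta\in\Pi$.}

{\it Proof.} The $z$-components can be prescribed freely, so we keep $z$ fixed. The first claim is then the invertibility of $S(\theta)$. For the others, take $\delta h$ supported in a small closed arc $J$ that avoids $\theta$, $\theta'$ and $\gamma_a^{-1}(E)$. In a M\"obius coordinate where $\theta,\theta',J$ are finite, (3) gives
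$$\delta w=G\kappa,\qquad \kappa(\zeta)=c+\frac1\pi\int_J\frac{R\,\Psi(\gamma_a)\,\delta h}{t-\zeta}\,dt .$$
The numerators are dense in $L^1(J,\R^n)$. The kernels $(t-\theta)^{-1}$, $(t-\theta')^{-1}$, $(t-\theta)^{-2}$, $\Re(t-\zeta)^{-1}$, $\Im(t-\zeta)^{-1}$ are linearly independent on $J$. So $\kappa(\theta),\kappa(\theta'),\dot\kappa(\theta)\in\R^n$ and $\kappa(\zeta)\in\C^n$ are arbitrary. $\square$

\smallskip
Fix $\zeta_0\in\Pi$ and a pair $(V,\widetilde V)$. This pair is either $(\C^{m+n},X)$, or a ball $V$ with a univalent sheet $\widetilde V\subset X$ over it. Put
$$\Omega=\{a\in{\cal P}:\ h(\SS)\subset\Gamma,\ \gamma_a(\infty)\notin E,\ A_a(\zeta_0)\in V\}.$$
For $K\subset U$, let $\E(K)$ be the set of $a$ such that $\gamma_a$ meets $K$, and let $\E=\E(E)$.

\df{Definition 2}{A parameter $a\in\Omega\setminus\E$ is {\it good} if $A_a$ has a continuous lift $\widetilde A_a:\overline\Pi\to X$ with $\widetilde A_a=A_a\in\omega$ on $\SS$ and $\widetilde A_a(\zeta_0)\in\widetilde V$. Otherwise it is {\it bad}.}

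\st{Lemma 2}{Let $a_j$ be good and let $a\in\Omega\setminus\E$. Suppose that the $A_{a_j}(\SS)$ lie in a fixed compact subset of $\omega$, and that $A_{a_j}\to A_a$ locally uniformly on $\overline\Pi\setminus\{\theta_0\}$ for some $\theta_0\in\SS$. Then $a$ is good. The good and the bad parameters both form open sets.}

{\it Proof.} Since $X$ is pseudoconvex, the maximum principle gives $\delta>0$ such that each $\widetilde A_{a_j}(\zeta)$ is the center of a univalent ball of radius $\delta$. For $\zeta\in\SS$ we may assume that this ball lies in $\omega$. Take a small closed half-disc at $\theta_0$ that $A_a$ maps into $\omega$. For large $j$, these balls define a lift of $A_a$ outside the half-disc. By uniqueness of lifts, it equals $A_a\in\omega$ on the bounding semicircle, so it extends over the half-disc. Its value at $\zeta_0$ lies in $\widetilde V$. Thus $a$ is good. It follows that the bad set is open. The good set is open because lifts persist under small uniform perturbations. $\square$

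\smallskip
The core of the paper is the next statement, proved in Steps 2--4.

\st{Proposition 1}{No connected component of $\Omega$ contains both good and bad parameters.}

\step{Step 2: the discs that meet $E$}
Let $\A_\nu\subset\A$ consist of the parameters whose components are trigonometric polynomials of degree at most $\nu$ on the circle. The union of these spaces is dense. Let $\Omega_\nu$ be the largest open subset of $\Omega\cap\A_\nu$ on which the first two displayed maps of Lemma 1, restricted to $\A_\nu$, are submersions for all $\theta\neq\theta'$. Divided differences combine these maps into one family indexed by the compact set $\SS\times\SS$. Hence every compact subset of $\Omega$ has a neighborhood whose trace on $\A_\nu$ lies in $\Omega_\nu$ for all large $\nu$.

Put $D=\dim\A_\nu$. A subset of $\A_\nu$ is called {\it null} if its $H^{D-1}$ measure is zero. The evaluation ${\rm ev}(a,\theta)=\gamma_a(\theta)$ is a ${\cal C}^1$ submersion on $\Omega_\nu\times\SS$. In suitable local coordinates $(x,b)$, the set ${\rm ev}^{-1}(K)$ is thus $K\times\R^{D+1-d}$. So $\E\cap\Omega_\nu$ has $\sigma$-finite $H^{D-1}$ measure, and $\E(K)\cap\Omega_\nu$ is null if $H^{d-2}(K)=0$.

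By hypothesis there is a disjoint decomposition
$$E=E_*\cup K_1\cup K_2\cup\cdots,\qquad H^{d-2}(E_*)=0 .$$
Each $K_l$ is compact, has finite measure, and is either purely unrectifiable or contained in a generic ${\cal C}^1$ submanifold $N_l$ of dimension $d-2$.

Call $a\in\Omega_\nu$ {\it simple} if $\gamma_a^{-1}(E)$ is a single point $\theta_a$, if $p_a=\gamma_a(\theta_a)$ lies in a set $K_l$ of the second kind, and if $\dot\gamma_a(\theta_a)\notin T_{p_a}N_l$. A neighborhood of $(a,\theta_a)$ in ${\rm ev}^{-1}(N_l)$ then projects onto a ${\cal C}^1$ hypersurface $\Sigma\ni a$. Countably many such $\Sigma$ serve for all simple parameters. Let $\varpi:\R^d\to\C$ be real linear, with kernel $T_{p_a}N_l$ and $\varpi(\dot\gamma_a(\theta_a))=1$. Then $T_a\Sigma$ is the kernel of the linear form
$$\lambda(b)=\Im\varpi\big(d_a\gamma(\theta_a)\,b\big),\qquad b\in\A_\nu .$$

\df{Definition 3}{A simple parameter $a$ is a {\it jump} of $\Omega_\nu$ if, for some such $\varpi$, the good parameters have density one at $a$ in the half-space $a+\{\lambda<0\}$, and the bad ones have density one at $a$ in $a+\{\lambda>0\}$.}

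\st{Lemma 3}{For almost every direction in $\A_\nu$, almost every line in that direction meets $\E\cap\Omega_\nu$ only in simple parameters.}

{\it Proof.} The set $\E(E_*)$ is null in $\Omega_\nu$. The parameters with a tangency to $N_l$ are critical values of the projection of the $(D-1)$-manifold ${\rm ev}^{-1}(N_l)$, so they form a null set. So do those with two contacts, on $N_l$ and $N_{l'}$, since they form the image of a $(D-2)$-manifold.

Now let $K=K_l$ be purely unrectifiable. By the Besicovitch--Federer projection theorem, it suffices to show that $\E(K)$ meets each ${\cal C}^1$ hypersurface $\{\varrho=0\}\subset\Omega_\nu$, $d\varrho\neq0$, in a null set. Suppose not, and regard $\varrho$ as a function of $(a,\theta)$. In some chart $(x,b)$, the set $\{x\in K,\ \varrho=0\}$ has positive $H^{d-2}\otimes db$ measure. At density points of its sections $x={\rm const}$ we have $\partial_b\varrho=0$. So the subset $Z$ where $\partial_b\varrho=0$ has positive measure. As $d\varrho\neq0$ and $\varrho$ does not depend on $\theta$,
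$$\partial_x\varrho\neq0\quad\hbox{and}\quad\partial_x\varrho\cdot\dot\gamma_a(\theta)=0\qquad\hbox{on }Z .$$

Fix $b,b'$. The points $x$ with $(x,b),(x,b')\in Z$ at which $\partial_x\varrho(x,b)$ and $\partial_x\varrho(x,b')$ are independent lie in a ${\cal C}^1$ submanifold of codimension two. They therefore have measure zero in $K$. By Fubini's theorem, there are a point $x$ and a covector $\xi\neq0$ such that $\xi\cdot\dot\gamma_a(\theta)=0$ on a subset of ${\rm ev}^{-1}(x)$ of positive measure. This is impossible, because for each $\theta$ the map $a\mapsto\dot\gamma_a(\theta)$ is a submersion on $\{\gamma_a(\theta)=x\}$. $\square$

\st{Lemma 4}{Fix a direction as in Lemma 3 and a null set $Z$. On almost every line in this direction, every segment in $\Omega_\nu$ from a good to a bad parameter contains a jump outside $Z$.}

{\it Proof.} Let $e$ be one of the two unit vectors in this direction. For each $\Sigma$ and each integer $k$, consider the $a\in\Sigma$ such that $a-(0,1/k)e$ contains no bad parameter and $a+(0,1/k)e$ contains no good one. They form a closed subset of $\Sigma$. Almost every line satisfies Lemma 3, avoids $Z$, is transversal to all the $\Sigma$, and meets these closed sets only at their density points.

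Take a segment of such a line as in the statement. It meets $\E$ in a countable set. The points of the segment that are limits, along it, of both good and bad parameters form a nonempty countable compact set. An isolated point $a$ of this set belongs to one of the closed sets above, and is a density point of it. Since $\E$ has Lebesgue measure zero, $a$ is a jump. $\square$

\step{Step 3: gluing a small disc}
Put $k_\rho(\zeta)=2\rho/(\zeta+i\rho)$, so that $k_\rho(\zeta)=k_1(\zeta/\rho)$. We need estimates that stay uniform as $\rho\to0$.

\st{Lemma 5}{Let $a\in\Omega_\nu$ with $p=\gamma_a(0)\in E$, and let $u\in\C^m$ and $C_0>0$. For small $\e$, let $a'\in\A_\nu$, $|a'-a|\leq C_0\e$, $0\leq t\leq\e$ and $0<\rho\leq\e$. Then $a'+(tk_\rho u,0,0)\in\Omega$. Its curve is $\gamma_{a'}(\theta)+\widehat Y(\theta/\rho)$, where $\widehat Y=\widehat Y(\xi;a',t,\rho)$ satisfies
\begin{gather}
|\widehat Y|\leq C\e(1+|\xi|)^{-\beta},\qquad |\widehat Y-t\,\ell_p(k_1(\xi)u)|\leq C\e^{3/2},\\
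|\partial_t\widehat Y|\leq C,\qquad|\partial_{a'}\widehat Y|\leq C\e,\\
|\xi\partial_\xi\widehat Y|\leq C\e\min(|\xi|,|\xi|^{-1})^\beta,\qquad|\rho\partial_\rho\widehat Y|\leq C\e\rho^{\beta/2}.
\end{gather}
The constant $C$ does not depend on $\e,a',t,\rho$.}

{\it Proof.} Let $[\xi,\xi']=|\xi-\xi'|(1+\xi^2)^{-1/2}(1+\xi'^2)^{-1/2}$ be the chordal distance. For functions with $g(\infty)=0$, set
$$\|g\|_\beta=\sup|g(\rho\xi)-g(\rho\xi')|\,[\xi,\xi']^{-\beta}.$$
Products and $T$ are bounded for this norm, uniformly in $\rho$, since $T$ commutes with dilations. For $\theta=\rho\xi$, $\theta'=\rho\xi'$ and $\rho\leq1$ we have $[\theta,\theta'][\xi',\infty]\leq[\xi,\xi']$. Hence
\begin{equation}
[\theta,\theta']^\beta\,|g(\theta')|\leq\|g\|_\beta\,[\xi,\xi']^\beta .
\end{equation}
So multiplication by a function in ${\cal C}^\beta(\SS)$ is also uniformly bounded.

Let $\gamma,h,P$ be the data of $a'$. By (3) with $c=0$, the solution of $v=-T(Pv+g)$ satisfies $\|v\|_\beta\leq C\|g\|_\beta$, and likewise with $\beta/2$. Interpolating in the latter estimate, we obtain
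\begin{equation}
\|v\|_\beta\leq C\|g\|_\beta,\qquad\sup|v|\leq C\,(\sup|g|)^{1/2}\,\|g\|_\beta^{1/2}.
\end{equation}
By absorption, (8) remains true if $P$ is changed by a term of small $\|\cdot\|_\beta$ norm.

We look for the new curve as $\gamma+Y$ with $Y=(tk_\rho u,v)$. The equation is
\begin{equation}
v=-T\big[\Phi(\gamma+Y,h)-\Phi(\gamma,h)\big].
\end{equation}
Put $Q(Y)=d\Phi(\gamma+Y,h)-d\Phi(\gamma,h)$. Since $\Phi\in{\cal C}^{2,\alpha}$, the increment of $Q(Y)$ between $\theta$ and $\theta'$ is at most $C|Y(\theta)-Y(\theta')|+C[\theta,\theta']^\alpha|Y(\theta')|$. So $\|Q(Y)\|_\beta\leq C\|Y\|_\beta$, by (7). The remainder
$${\cal N}(Y)=\Phi(\gamma+Y,h)-\Phi(\gamma,h)-\Phi_x(\gamma,h)Y$$
therefore has Lipschitz constant $O(\e)$ on balls of radius $O(\e)$. By (8) and the contraction principle, (9) has a solution with $\|Y\|_\beta\leq C\e$. With $\widehat Y(\xi)=Y(\rho\xi)$, this gives the first bound in (4).

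The graph of the new $w$-component is attached to a totally real ${\cal C}^2$ manifold. It is thus ${\cal C}^{1,\beta}$ up to the boundary, by Chirka's regularity theorem \cite{Ch}. The new disc is uniformly $O(\e)$-close to $A_a$. So the new parameter lies in $\Omega$, and $Y$ is ${\cal C}^1$ in all variables.

The $s$-component $v_0$ of $Y_0=t\ell_p(k_\rho u)$ solves $v_0=-T(d\varphi(p)Y_0)$. Hence $v-v_0$ solves the linear equation with
$$g=\big(\Phi_x(\gamma,h)-d\varphi(p)\big)Y_0+{\cal N}(Y).$$
As $d\Psi(p)=0$, the first factor is $O(|\theta|+\e)$, while $|Y_0|\leq C\e\rho/(\rho+|\theta|)$. So $\sup|g|\leq C\e^2$ and $\|g\|_\beta\leq C\e$. Now (8) gives the second bound in (4).

Let $\partial$ be one of $\partial_t$, $\partial_{a'}$, $\theta\partial_\theta$, $\theta\partial_\theta+\rho\partial_\rho$. Each commutes with $T$, so
$$\partial v=-T\big[\Phi_x(\gamma+Y,h)\,\partial Y+Q(Y)\,\partial(\gamma,h)\big].$$
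Here $\partial(\gamma,h)$ is bounded in ${\cal C}^\beta(\SS)$. By (8), $\|\partial_tY\|_\beta\leq C$, and the norms of $\partial_{a'}Y$ and $\theta\partial_\theta Y$ are at most $C\e$. This proves (5). It also proves the first bound in (6), since $\theta\partial_\theta Y$ vanishes at $0$ and at $\infty$.

The last operator annihilates $k_\rho$. Its only source term is $g=Q(Y)\,\theta\partial_\theta(\gamma,h)$, which satisfies $\|g\|_\beta\leq C\e$ and
$$|g|\leq C\e(\rho/|\theta|)^\beta\min(|\theta|,1)\leq C\e\rho^\beta .$$
So (8) gives the second bound in (6). $\square$

\step{Step 4: proof of Proposition 1}
Suppose that a component of $\Omega$ contains good and bad parameters. We select a jump, and then join its two sides by a path that avoids all jumps.

\smallskip
{\bf (a)} {\it Selection of a jump.} Some $\Omega_\nu$ contains a polygonal path from a good to a bad parameter, with edge directions as in Lemma 3. Lemma 4, applied to its small translates, shows that the jumps do not form a null set. So for some $l_0$, the jumps with $p_a\in K_{l_0}$ do not form a null set. Cover $E_*$ by open balls $B_j=B(x_j,r_j)$ whose closures miss $K_{l_0}$, with $\sum r_j^{d-2}<1$. Put $E_j=E\cap\overline B_j$.

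Let $F$ be the set of $x\in U$ with the following property: for every neighborhood $O$ of $x$, there is a $\nu$ such that the jumps of $\Omega_\nu$ with $p_a\in O\setminus\bigcup E_j$ do not form a null set. Then $F$ is closed in $U$ and meets $K_{l_0}$. Also $F\subset E\setminus\bigcup B_j\subset\bigcup K_l$. By a countable covering of $U\setminus F$,
\begin{equation}
\hbox{for each $\nu$, all jumps outside a null set have }\ p_a\in F\cup\textstyle\bigcup E_j .
\end{equation}
Baire's theorem gives an open set $O$ and an index $l$ with $\emptyset\neq F\cap O\subset K_l$. Hence, for some $\nu$, the jumps with $p_a\in(F\cap O)\setminus\bigcup E_j$ do not form a null set. In particular $K_l$ is of the second kind, and $F\cap O\subset N_l$.

We choose one of these jumps $a$ such that, for every integer $L$,
\begin{gather}
{\rm dist}(x_j,\gamma_a(\SS))\leq Lr_j\quad\hbox{for only finitely many }j,\\
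\liminf_{\e\to0}\ \e^{1-d}\sum_{r_j\leq\e}r_j^{d-2}\,\big|\{\theta\in\SS:|\gamma_a(\theta)-x_j|\leq L\e\}\big|=0 .
\end{gather}
Lengths on $\SS$ are those of the circle. Both conditions hold outside a null set, for the following reason. On a compact part of a hypersurface $\Sigma$, the maps $a\mapsto\gamma_a(\theta)$ have rank at least $d-1$. So the set where $|\gamma_a(\theta)-x|\leq r$ has $H^{D-1}$ measure at most $Cr^{d-1}$, uniformly in $\theta$ and $x$. The set where ${\rm dist}(x,\gamma_a(\SS))\leq r$ then has measure at most $Cr^{d-2}$, and the Borel--Cantelli lemma gives (11). The integral in $a$ of the quantity in (12) is at most $C_L\sum_{r_j\leq\e}r_j^{d-2}$, and Fatou's lemma gives (12).

\smallskip
{\bf (b)} {\it Claim: let $c$ be a compact ${\cal C}^1$ path in $\A$. The $b\in\A_\nu$ such that $c+b$ lies in $\Omega$, avoids $\E(F\cup\bigcup E_j)$, and joins a good to a bad parameter, form a set of Lebesgue measure zero.}

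Otherwise this Borel set contains a compact set ${\cal B}$ of positive measure. Consider paths $c'$ uniformly close to $c$, with a fixed Lipschitz bound. For such a path, the $b\in{\cal B}$ for which $c'+b$ meets $\E(E_j)$ have measure at most $Cr_j^{d-2}$. Indeed, it suffices to test $Cr_j^{-2}$ pairs (time, $\theta$), and each excludes measure at most $Cr_j^d$, by Lemma 1. The constant is uniform in $c'$, by compactness. Fix $j_0$ with $C\sum_{j>j_0}r_j^{d-2}<|{\cal B}|/2$.

Now take $c'$ polygonal in some $\A_{\nu'}$, with $\nu'\geq\nu$ large and edge directions as in Lemma 3. Take it so close to $c$ that, for $b\in{\cal B}$ and small $b'\in\A_{\nu'}$, the path $c'+b'+b$ lies in $\Omega_{\nu'}$, avoids $\E(F\cup E_1\cup\dots\cup E_{j_0})$, and joins a good to a bad parameter. By Fubini's theorem, a set of these translates of positive measure in $\A_{\nu'}$ avoids $\E(F\cup\bigcup E_j)$ entirely. Almost every translate has its vertices off $\E$, and hence has an edge from a good to a bad parameter. Lemma 4 now contradicts (10).

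\smallskip
{\bf (c)} {\it The path.} Translate $\theta$ so that $\theta_a=0$. Put $p=p_a$, and take $\varpi$ from Definition 3. Since $N_l$ is generic, $T_pN_l\cap iT_pN_l$ has real dimension $2m-4$. So the map $u\mapsto(\varpi\ell_p(u),\varpi\ell_p(iu))$ sends $\C^m$ onto $\C^2$, and there is a $u$ with
$$\varpi\ell_p(\mu u)=\mu\qquad\hbox{for all }\mu\in\C .$$
This is the only use of the genericity of $N_l$.

Choose $e\in\A_\nu$ with $\varpi(d_a\gamma(0)e)=i$, and set
$$c(\sigma)=a+\e(1-2\sigma)e+\big(\e(1-\sigma)k_{\e\sigma}u,0,0\big),\qquad0<\sigma\leq1 .$$
Let $b$ be uniformly distributed in the ball $|b|\leq\eta\e$ of $\A_\nu$. Here $\eta$ is fixed so that $|\varpi(d_a\gamma(0)b)|\leq\e/2$. Write $\gamma^{\sigma,b}$ for the curve of $c(\sigma)+b$. It is uniformly within $C\e$ of $\gamma_a$. Since $a$ is a jump, with probability tending to one as $\e\to0$,
\begin{equation}
c(1)+b=a-\e e+b\ \hbox{ is good,}\qquad a+\e e+b\ \hbox{ is bad.}
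\end{equation}

The path was chosen for the identity
$$\theta+i\e(1-2\sigma)+\e(1-\sigma)k_{\e\sigma}(\theta)=(\theta+i\e)\,\frac{\theta-i\e\sigma}{\theta+i\e\sigma}.$$
Together with (4), it gives, uniformly in $\sigma$ and $b$ as $(\theta,\e)\to0$,
$$|\varpi(\gamma^{\sigma,b}(\theta)-p)|\geq|\theta+i\e|-\e/2-o(|\theta|+\e).$$
On the other hand $|\gamma^{\sigma,b}(\theta)-p|\leq C(|\theta|+\e)$, and $\varpi(x-p)=o(|x-p|)$ on $N_l$. So for $\theta$ in a fixed neighborhood of $0$ and small $\e$, the point $\gamma^{\sigma,b}(\theta)$ lies in $O\setminus N_l$. For the other $\theta$ it misses $E$, because $a$ is simple. Thus all the curves $\gamma^{\sigma,b}$ miss $F$.

\smallskip
{\bf (d)} {\it Most paths miss the sets $E_j$.} Suppose that $r_j>\e$ and that some $\gamma^{\sigma,b}$ meets $E_j$. Then $j$ belongs to a fixed finite set, by (11). Each $E_j$ is closed in $U$ and disjoint from $\gamma_a$, so this does not happen for small $\e$.

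To treat the other balls, put $\Lambda(\xi)=\int_0^\xi\min(|t|^{\beta-1},|t|^{-\beta-1})\,dt$. This function is increasing and bounded. By (5) and (6),
\begin{equation}
|\gamma^{\sigma,b}(\theta)-\gamma^{\sigma',b}(\theta')|\leq C[\theta,\theta']+C\e|\sigma^{\beta/2}-\sigma'^{\beta/2}|+C\e\Big|\Lambda\Big(\frac\theta{\e\sigma}\Big)-\Lambda\Big(\frac{\theta'}{\e\sigma'}\Big)\Big| .
\end{equation}
By (5), the differential of $b\mapsto\gamma^{\sigma,b}(\theta)$ is uniformly close to the surjection $d_a\gamma(\theta)$. Hence, for fixed $\sigma,\theta,x$,
\begin{equation}
{\rm Prob}\big(|\gamma^{\sigma,b}(\theta)-x|<r\big)\leq C(r/\e)^d .
\end{equation}

Cut $\SS$ into arcs $J$ of length comparable to $\e$, with $0$ and $\infty$ among the endpoints. Let $r\leq\e$ and $k=\lceil\e/r\rceil$. Divide $(0,1]\times J$ into a $k\times k$ grid, with equal steps in $\sigma^{\beta/2}$ and in arc length. The function $\Lambda(\theta/\e\sigma)$ is monotone there in each variable. Its oscillations on the cells therefore telescope along one family of diagonals, and their sum is at most $Ck$. Subdivide the cells by its level sets, with step $1/k$. We get at most $Ck^2$ pieces, independent of $b$. By (14), $\gamma^{\sigma,b}(\theta)$ varies by at most $Cr$ on each piece.

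By (15), the image of $(0,1]\times J$ thus meets $\overline B_j$ with probability at most $C(r_j/\e)^{d-2}$ when $r_j\leq\e$. It can do so only if $|\gamma_a-x_j|\leq L\e$ on all of $J$, for a fixed $L$. The sum over $J$ and $j$ is at most a constant times the quantity in (12).

We can therefore fix $\e$ so that, for a set of $b$ of positive measure, (13) holds and all the curves $\gamma^{\sigma,b}$, $0<\sigma\leq1$, miss $F\cup\bigcup E_j$.

\smallskip
{\bf (e)} {\it The small disc splits off.} By (14), the limit
$$\widehat\gamma^{\,b}(\xi)=\lim_{\sigma\to0}\gamma^{\sigma,b}(\e\sigma\xi),\qquad\xi\in\R,$$
exists, and its increments are at most $C\e|\Lambda(\xi)-\Lambda(\xi')|$. The bound (15) passes to the limit. So $\widehat\gamma^{\,b}$ meets a ball of radius $r\leq\e$ with probability at most $C(r/\e)^{d-1}$. Since $H^{d-1}(E)=0$, it misses $E$ for almost every $b$.

Take such a $b$ in the set found in (d). By (4), the cluster set of the curves $\gamma^{\sigma,b}$ as $\sigma\to0$ lies in $\widehat\gamma^{\,b}(\R)\cup\gamma_{a+\e e+b}(\SS)$, which misses $E$. For small $\sigma$, the boundaries of the discs $A_{c(\sigma)+b}$ thus stay in a compact subset of $\omega$. By (4) and the Poisson formula, these discs converge to $A_{a+\e e+b}$ locally uniformly on $\overline\Pi\setminus\{0\}$. The limit is bad. By Lemma 2, $c(\sigma)+b$ is bad for all small $\sigma$.

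Hence there is one $\sigma_0>0$ such that $c(\sigma_0)+b$ is bad for a set of these $b$ of positive measure. But $c(1)+b$ is good. This contradicts (b) for the path $c|_{[\sigma_0,1]}$. $\square$

\step{Step 5: $\W$-removal of the singularity}
Let $\Omega^0$ be the set of $a$ in a small ball of ${\cal P}$ about $0$ such that $h(\SS)\subset\Gamma$ and $\gamma_a(\infty)\notin E$.

\st{Proposition 2}{On the set of $(a,\zeta)$ with $a\in\Omega^0$ and $\zeta\in\overline\Pi\setminus\gamma_a^{-1}(E)$, the map $A_a(\zeta)$ has a continuous lift to $X$, equal to $A_a(\zeta)\in\omega$ for $\zeta\in\SS$.}

{\it Proof.} The set $\Omega^0$ is a convex open set minus the preimage of $E$ under a linear surjection. It is connected because $H^{d-1}(E)=0$. It contains constant discs, which lift. By Proposition 1 with $\widetilde V=X$, all discs with $a\in\Omega^0\setminus\E$ lift. These parameters are dense.

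Let $a_0\in\Omega^0$ and $\zeta_1\in\Pi$. For large $\nu$, consider the fiber $\{A_a(\zeta_1)=A_{a_0}(\zeta_1)\}$ in $a_0+\A_\nu$, near $a_0$. By Lemma 1, it is a manifold on which all the maps $a\mapsto\gamma_a(\theta)$ are submersions. So $\E$ has measure zero in it, and a path in the fiber joins $a_0$ to some $a_1\notin\E$. Let $\widetilde V$ be a univalent ball centered at $\widetilde A_{a_1}(\zeta_1)$.

For $(a,\zeta_0)$ near $(a_0,\zeta_1)$, the parameters $a$ and $a_1$ lie in one component of the set $\Omega$ defined by $\zeta_0$ and $\widetilde V$. By Proposition 1, $\widetilde A_a(\zeta_0)\in\widetilde V$ whenever $a\notin\E$. So the lift extends continuously to $(a_0,\zeta_1)$. Near a boundary point outside $\gamma_{a_0}^{-1}(E)$, it equals $A_a(\zeta)\in\omega$, by uniqueness of lifts. $\square$

\smallskip
Consider now the situation of (B), with $p=0$. The set $E'$ inherits the hypotheses on size and tangent planes, and we rename it $E$. Approximating and rescaling the direction of $\W_0$, choose a smooth field $\chi:U\setminus E\to\R^n$ such that, locally uniformly, the unit ball about $\chi(x)$ consists of directions of $\W_0$. Take $\omega=\W_0$ and
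$$\Gamma=\{(h_0,h')\in\R\times\R^n:|h'|<h_0<1/2\},\qquad\Psi(x)h=\psi(x)\big(h_0\chi(x)+h'\big).$$
The conditions of Step 1 hold if $\psi$ is smooth, positive on $U\setminus E$, small, and decays fast enough at $E\cup\partial U$.

Choose $u$ such that $\ell_0(u)$ points to the side free of $E$. Take $h=0$ and $z=ru\zeta/(\zeta+i)$ with $r>0$ small, and adjust $s_\infty$ so that $\gamma(0)=0$. Then $\gamma(\infty)=(ru,o(r))\notin E$. Fix $h_*\in\Gamma$. Replace $h$ by $h_*$ times a small bump function at $\infty$, and adjust $s_\infty$ again.

Apply the proof of Lemma 1 with an arc on which the bump is positive. It embeds this disc in a ${\cal C}^1$ family $a(x,v)$ with $\gamma(0)=x$ and $\dot s(0)=v$, for $(x,v)$ near $(0,v_0)$. We may take $v_0\neq0$. In this family, $h$ has values in $\Gamma\cup\{0\}$ and vanishes near $\theta=0$.

In the coordinates $(x,y-\varphi(x))$, write $A_{a(x,v)}(i\tau)=(x',\tau v')$. The maps $(x,v)\mapsto(x',v')$ depend continuously on $\tau\geq0$ in the ${\cal C}^1$ norm. For $\tau=0$ we have $x'=x$, and $v'=v$ if also $x=0$. So for small $\tau$ they have inverses on a fixed neighborhood of $(0,v_0)$, continuous in $\tau$. The corresponding points $(x',\tau v')$ with $|v'|=|v_0|$ and $\tau>0$ form a wedge $\W_p$ with edge $M$ at $p$.

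Adding $th_*$ to $h$, with $t>0$ small, puts the family in $\Omega^0$. On each compact subset of $\W_p$, the inverse persists for small $t$ and is continuous in $t$. Proposition 2 then gives a section of $X$ over this subset. The section is continuous in $t$, hence independent of $t$. By exhaustion we obtain a section over $\W_p$. This is the continuation required in (B), so $E$ is $\W$-removable. $\square$

\step{Step 6: removal in $L^1$}
The CR equations pass to the limit in (A). Also $E$ remains almost everywhere generic in $M'$, because the tangent planes of its rectifiable part depend only on the set $E\subset\C^{m+n}$. So we may assume that $f\in L^1(U)$ is holomorphic in a domain $\omega\supset U\setminus E$, and we must show that $f$ is CR near $0$. Let $\Gamma$ be the unit ball of $\R^n$, and let $\Psi=\psi I$ with $\psi$ as above.

Fix $u\in\C^m$ and put $\tau=(\zeta-i)/(\zeta+i)$. For small $x=(z_\infty,s_\infty)$ and small real $r$, consider the disc with $z=z_\infty+r(\tau-1)u$ and $h=0$. Denote its curve by $g_{r,\tau}(x)$, $|\tau|=1$. By Step 1, $g$ is ${\cal C}^2$ in $(x,r)$, uniformly in $\tau$. Linearizing (2) at a constant disc gives
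$$g_{0,\tau}(x)=x,\qquad\partial_rg_{r,\tau}(x)|_{r=0}=\ell_x((\tau-1)u).$$

For fixed $r$ and almost every $x$, the curve misses $E$, because $H^{d-1}(E)=0$. By Proposition 2, $f$ extends holomorphically along the disc. Hence
$$\int_{|\tau|=1}f(g_{r,\tau}(x))\,\tau\,|d\tau|=0 .$$
Multiply by a test function, integrate in $x$, and change variables by $g_{r,\tau}$. As $f$ is integrable, we may then differentiate at $r=0$. The result is
$$\big(\ell_x(u)+i\,\ell_x(iu)\big)f=0$$
in the sense of distributions, the vectors acting as derivations. As $u$ varies, these are the tangential Cauchy--Riemann equations.

This completes the proof of Theorem 1, and Corollary 1 is a special case. The present step uses the hypothesis on tangent planes only near the point considered, which gives Corollary 2. $\square$

\step{Proof of Theorem 2}
(i) The four-corner Cantor set is purely unrectifiable, has finite length, and projects onto an interval $I$ in a suitable direction. Place a copy $E$ in the plane $\{\Im z=0\}$ of $\C\times\R$, so that this projection is $s$. For $s\in I$, let $b(s)=\min\{z\in\R:(z,s)\in E\}$. The function $f={\bf 1}_I(s)/(z-b(s))$ is locally integrable, and $\partial f/\partial\bar z$ is a nonzero measure carried by $E$.

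(ii) Let $M=\{\Im w=\varphi(z)\}$, where $\varphi\geq0$ is smooth, vanishes for $|z|\leq1$ and is strictly subharmonic for $|z|>1$. Let $b$ map $\Pi$ conformally onto a von Koch snowflake domain in $\{|z|<1/2\}$. This domain is a quasidisc, so $b$ extends to a quasiconformal map of the sphere. Put $E=\{(b(s),s):s\in\R\}$.

The function $1/(z-b(w))$ is locally integrable on $M$ and CR off $E$. As in (i), it is not CR on $M$. The connected strictly pseudoconvex part of $M$ lies in one orbit. Every other point of $M\setminus E$ is joined to it through a punctured complex disc. So $M\setminus E$ and $M$ are globally minimal.

Suppose that a ${\cal C}^1$ curve meets $E$ in positive length. The von Koch curve is purely unrectifiable, so the tangent is parallel to the $s$-axis at almost every point of the intersection. Thus $b$ has approximate derivative zero on a subset of $\R$ of positive measure. At each point $s_0$ of this subset, quasisymmetry gives $b(w)-b(s_0)=o(|w-s_0|)$. By Cauchy's estimate, $b'$ has nontangential limit zero at $s_0$. Privalov's uniqueness theorem gives $b'\equiv0$, which is absurd. Hence $E$ is purely unrectifiable. $\square$

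\end{document}
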